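# Sharp asymptotics for principal eigenfunctions of strongly anisotropic elliptic operators with fully coupled coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutillon proved that the normalised slices of the principal eigenfunction of a slow–fast elliptic operator converge to local principal eigenfunctions, provided the two variables interact only through the potential. We obtain the optimal rate $O(\varepsilon)$ in his theorem, uniformly up to the boundary. We then remove the separation hypothesis. For fully coupled operators his conclusion is false: the correct profile is a tilted cell eigenfunction, which approximates the slices at the optimal rate $\varepsilon^{1/s}$ in $L^s$ of the slow variable. The main tool is a matrix differential Harnack inequality in the slow variable. We also obtain sharp rates for the eigenvalue in every dimension and settle Boutillon's concentration conjecture. No nondegeneracy assumption is made.

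## 1. Introduction

### 1.1 Setting

Let each of $Y$ and $Z$ be a flat torus or a bounded connected domain, with $\dim Y=n$. Fix $\alpha\in(0,1)$ and put $\nabla_\varepsilon=(\varepsilon\nabla_y,\nabla_z)$. We study positive solutions of

$$\nabla_\varepsilon\cdot(\mathcal A\nabla_\varepsilon\varphi+\mathcal B\varphi)+c\varphi=k\varphi\quad\text{in }Y\times Z,\qquad 
\mathcal A=\begin{pmatrix}A&M\\M^T&a\end{pmatrix},\quad \mathcal B=\begin{pmatrix}B\\ b\end{pmatrix}.\tag{1}$$

The coefficients depend on $(y,z)$, and $\mathcal A$ is symmetric with $\mathcal A\ge\lambda I$, $\lambda>0$. The *no-flux condition* is $\nu\cdot(\mathcal A\nabla_\varepsilon\varphi+\mathcal B\varphi)=0$, where $\nu$ is the outer normal.

The *principal eigenpair* $(\varphi_\varepsilon,k_\varepsilon)$ is the positive solution with no flux on the whole boundary and $\int\varphi_\varepsilon=1$. Integrating (1) gives $|k_\varepsilon|\le\|c\|_\infty$.

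For any positive solution, define the mass, the normalised slice and the phase by

$$m_\varepsilon(y)=\int_Z\varphi(y,z)\,dz,\qquad \pi_\varepsilon(y)=\frac{\varphi(y,\cdot)}{m_\varepsilon(y)},\qquad u_\varepsilon=\varepsilon\log m_\varepsilon .$$

The *cell problem* at $(y,p)\in\overline Y\times\mathbb R^n$ is obtained from (1) and the no-flux condition on $\partial Z$ by freezing $y$ and replacing $\nabla_\varepsilon$ with $(p,\nabla_z)$. Let $H(y,p)$ be its principal eigenvalue and $\psi_{y,p}>0$ its eigenfunction, with $\int_Z\psi_{y,p}=1$. The local eigenpair of [B] is $k^y=H(y,0)$, $\psi^y=\psi_{y,0}$.

We use two sets of hypotheses.

**(D) Decoupled slow motion.** $M=0$, $A=A(y)$ and $B=B(y)$, while $a,b,c$ may depend on both variables. The coefficients $\mathcal A,\mathcal B$ are $C^{1,\alpha}$ and $c$ is Lipschitz on $\overline Y\times\overline Z$. The boundaries are $C^{2,\alpha}$, and at least one of $Y,Z$ is a torus. In this case

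$$\psi_{y,p}=\psi^y,\qquad H(y,p)=p\cdot A(y)p+B(y)\cdot p+k^y .$$

**(C) Full coupling.** The coefficients are smooth on $\overline Y\times\overline Z$ and $\partial Z$ is smooth. There is no structural assumption.

### 1.2 Known results

Boutillon [B] works in a special case of (D), in which also $a=a(z)$, $b=b(z)$ and $\mathcal B\cdot\nu=0$.

- His main theorem states that $\pi_\varepsilon(y)\to\psi^y$ in total variation, uniformly in $y\in\overline Y$, and in $C^{2,\beta}_{\rm loc}(Z)$ for $y\in Y$ and $\beta<\alpha$. No rate is stated.
- He finds $\lim k_\varepsilon$ when $B=0$ or $Y=\mathbb T^1$, the latter by the method of [HNR]. He leaves the other cases open.
- He conjectures that $\varphi_\varepsilon$ concentrates on $\{y:k^y=\lim k_\varepsilon\}$.

For related two-scale problems, effective Hamilton–Jacobi equations give the limit of the eigenvalue or of $\varepsilon\log\varphi_\varepsilon$; see Piatnitski–Rybalko [PR] and Bouin–Mirrahimi [BM]. Logarithmic asymptotics do not by themselves determine the slices. The microscopic profile is known near the concentration point when the cell eigenvalue has a unique nondegenerate extremum; see Allaire–Orive [AO].

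Sharp rates are known when the coefficients vary on only one scale. Tu–Zhang [TZ] prove the rate $O(\varepsilon)$ for the ergodic constant of $H(y,\nabla u)-\varepsilon\Delta u$ on the torus, for Tonelli $H$ with no fast variable. Liu–Tran–Yu [LTY] prove sharp rates for the phase in the Cauchy problem with a periodic potential and no slow dependence.

To my knowledge, the quantitative estimates below are new.

### 1.3 Results

Throughout, $\varepsilon$ is small, and constants depend only on the domains, the coefficients and the Hölder exponents. Balls are denoted by $\mathbb B_r$.

**Theorem 1.** *Under* (D), *the principal eigenfunction satisfies*

$$\sup_{y\in\overline Y}\|\pi_\varepsilon(y)-\psi^y\|_{C^{1,\alpha}(\overline Z)}\le C\varepsilon,\qquad 
\sup_{y\in\overline Y}\|\pi_\varepsilon(y)-\psi^y\|_{C^{2,\beta}(\overline Z)}\le C\varepsilon^{\alpha-\beta}\quad(0<\beta<\alpha).$$

This contains the main theorem of [B]. Our main result treats the fully coupled case. Put $R(y)=\min\{1,\operatorname{dist}(y,\partial Y)\}$, with $R=1$ on a torus, and

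$$\operatorname{Err}_\varepsilon(y)=\|\pi_\varepsilon(y)-\psi_{y,\nabla u_\varepsilon(y)}\|_{C^{2,\alpha}(\overline Z)}+|H(y,\nabla u_\varepsilon(y))-k| .$$

**Theorem 2.** *Assume* (C) *and let $\Lambda>0$. There are constants $K,C$, depending also on $\Lambda$, with the following property. Let $\varphi>0$ solve* (1) *with $|k|\le\Lambda$ and no flux on $Y\times\partial Z$. No condition is imposed on $\partial Y\times Z$. If $R=R(y_0)\ge20\varepsilon$, then*

$$D^2u_\varepsilon\ge-\frac KR\,I\quad\text{in }\mathbb B_\varepsilon(y_0),\qquad\qquad
\operatorname{Err}_\varepsilon(y_0)\le C\varepsilon\inf_{\mathbb B_\varepsilon(y_0)}\Big(\Delta u_\varepsilon+\frac{nK}R\Big).$$

The second bound is linear in $\Delta u_\varepsilon$, with no absolute value, so it can be integrated by parts. This is the source of the sharp rates.

**Corollary 3.** *Consider any family of solutions $(\varphi_\varepsilon,k_\varepsilon)$ as in Theorem 2.*

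*(a) For $Y'\Subset Y$ and $1\le s<\infty$, we have $\|\operatorname{Err}_\varepsilon\|_{L^s(Y')}\le C_{Y'}\,\varepsilon^{1/s}$. On a torus one may take $Y'=Y$.*

*(b) Every sequence $\varepsilon\to0$ has a subsequence along which $k_\varepsilon\to k$ and, up to additive constants, $u_\varepsilon\to u$ locally uniformly. The limit $u$ is locally semiconvex. At every point $y$ where $u$ is differentiable, hence outside a set of Hausdorff dimension at most $n-1$,*

$$\pi_\varepsilon(y)\to\psi_{y,\nabla u(y)}\ \text{ in }C^{2,\alpha}(\overline Z),\qquad H(y,\nabla u(y))=k .$$

*(c) If $y_\varepsilon\to y\in Y$ and $k_\varepsilon\to k$, then every limit point of $\pi_\varepsilon(y_\varepsilon)$ equals $\int\psi_{y,p}\,\mu(dp)$ for a probability measure $\mu$ on $\{p:H(y,p)=k\}$.*

For the eigenvalue, define

$$k_0=\inf_{f\in C^1(\overline Y)}\ \max_{y\in\overline Y}H(y,\nabla f(y)).$$

**Theorem 4.** *Let $(\varphi_\varepsilon,k_\varepsilon)$ be the principal eigenpair.*

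*(a) Under* (C) *with $Y=\mathbb T^n$, we have $|k_\varepsilon-k_0|\le C\varepsilon$.*

*(b) Under* (D) *with $B\cdot\nu=0$ on $\partial Y$, we have $-C\varepsilon^{2/3}\le k_\varepsilon-k_0\le C\varepsilon$.*

*(c) In both cases,*

$$\int_Y\Big(|k^y-k_0|^2+\|\pi_\varepsilon(y)-\psi^y\|_\infty^2\Big)m_\varepsilon(y)\,dy\le C\varepsilon .$$

*In particular, for each $z_0$, every weak limit point of $\varphi_\varepsilon(y,z_0)\,dy\big/\int_Y\varphi_\varepsilon(\cdot,z_0)$ is a probability measure on $\{y\in\overline Y:k^y=k_0\}$.*

Part (b) covers all the cases of the eigenvalue limit left open under the hypotheses of [B]. Part (c) proves the conjecture of [B] up to extraction of a subsequence, also when $Y$ has a boundary. The extraction cannot be avoided.

Section 7 proves this last claim. It also shows that the rate $\varepsilon$ in Theorem 1, the rates in Corollary 3(a), and the exponents $1$, $2/3$, $1$ in Theorem 4(a), (b), (c) are optimal. We do not study the boundary layer at $\partial Y$ in the fully coupled case.

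## 2. Preliminaries

Given $y_0$, we use the variable $x=(y-y_0)/\varepsilon\in\Omega:=(Y-y_0)/\varepsilon$. If $Y$ is a torus, we lift to $\Omega=\mathbb R^n$. Write $D=(D_x,D_z)$ and $Q_r=(\mathbb B_r(0)\cap\Omega)\times Z$. Superscripts $x,z$ denote the two components of a vector. Equation (1) becomes

$$\operatorname{div}(\mathcal AD\varphi+\mathcal B\varphi)+c\varphi=k\varphi .$$

It is uniformly elliptic, and its coefficients and boundaries are uniformly regular in $\varepsilon$ and $y_0$.

**Standard estimates.** Suppose that

$$\operatorname{div}(\mathcal ADf+Vf+G)+W\cdot Df+V_0f=g\quad\text{in }Q_{r+1},$$

with $V,W,V_0$ bounded. Suppose also that the *natural boundary condition* $\nu\cdot(\mathcal ADf+Vf+G)=0$ holds on the part of the boundary lying in $\partial(\Omega\times Z)$. Then:

- **(E1)** If $G=0$, $g=0$ and $f>0$, then $\sup_{Q_r}f\le C\inf_{Q_r}f$. A nonnegative supersolution that vanishes at a point, possibly on that part of the boundary, vanishes identically.
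- **(E2)** If $\mathcal A,V\in C^\alpha$, then $\|f\|_{C^{1,\alpha}(Q_r)}\le C(\|f\|_{L^2}+\|G\|_{C^\alpha}+\|g\|_{L^\infty})$, with the norms on the right taken over $Q_{r+1}$.

The same statements hold on $Z$ alone. See [GT, Ch. 8] and [L]. The boundary case of (E1) follows from the interior case by flattening and even reflection.

Together with Schauder estimates [GT, Ch. 6], (E1) gives, in the settings of Theorems 1 and 2,

$$C^{-1}\le\varphi/m_\varepsilon(y_0)\le C\ \text{ in }Q_3,\qquad\|\varphi\|_{C^{2,\alpha}(Q_3)}\le Cm_\varepsilon(y_0),\qquad|\nabla u_\varepsilon(y_0)|\le C.\tag{2}$$

Under (C), higher derivatives are bounded in the same way.

**Lemma 5.** *Let $a\in C^\alpha(\overline Z)$ be uniformly elliptic, $W$ bounded and $\kappa\in\mathbb R$. If $\operatorname{div}(aDf+G)+W\cdot Df=\kappa+g$ in $Z$ with the natural boundary condition, then*

$$|\kappa|+\|Df\|_{C^\alpha}\le C(\|G\|_{C^\alpha}+\|g\|_\infty),$$

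*where $C$ depends only on $Z$, $\alpha$ and the bounds on $a$ and $W$.*

*Proof.* Normalise $\int f=0$. By (E2) it suffices to bound $|\kappa|+\|f\|_{L^2}$. If this fails, there is a sequence of problems with $|\kappa_j|+\|f_j\|_{L^2}=1$ and $G_j,g_j\to0$. Along a subsequence, $\kappa_j$ converges, $f_j$ converges in $C^1$, $a_j$ converges uniformly and $W_j$ converges weakly-$*$.

The limit solves $\operatorname{div}(aDf)+W\cdot Df=\kappa$ with the natural boundary condition. After a change of sign, $\kappa\ge0$. Then $\max f-f$ is a nonnegative supersolution with a zero, so $f$ is constant. Hence $f=0$ and $\kappa=0$, a contradiction. ∎

**The cell problem.** Under (C), $H$ and $\psi_{y,p}$ are smooth in $(y,p)$, by simplicity of the principal eigenvalue and the implicit function theorem. With $\bar P=(p,D_z\log\psi_{y,p})$, the cell problem reads

$$\operatorname{div}_z(\mathcal A\bar P+\mathcal B)^z+\bar P\cdot(\mathcal A\bar P+\mathcal B)+c=H(y,p),\qquad\nu\cdot(\mathcal A\bar P+\mathcal B)=0.\tag{3}$$

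Let $p=tp_1+(1-t)p_2$ with $t\in[0,1]$. By (3), the function $\psi_{y,p_1}^t\psi_{y,p_2}^{1-t}$ satisfies the boundary condition for $p$. It is a supersolution of the cell problem for $p$ with constant

$$tH(y,p_1)+(1-t)H(y,p_2)-\lambda t(1-t)|p_1-p_2|^2 .$$

Pairing with the positive adjoint eigenfunction shows that $H(y,p)$ is at most this constant. Therefore

$$H(y,p')\ge H(y,p)+\nabla_pH(y,p)\cdot(p'-p)+\lambda|p'-p|^2.\tag{4}$$

Under (D), (4) is immediate.

## 3. Proof of Theorem 1

Fix $y_0\in\overline Y$ and write $k=k_\varepsilon$. Define

$$\mathfrak a_y(f,g)=\int_Z\big[(aD_zf+bf)\cdot D_zg-cfg\big](y,z)\,dz,\qquad\mathfrak r=\mathfrak a_{y_0+\varepsilon x}-\mathfrak a_{y_0}.$$

Then $|\mathfrak r(f,g)|\le C\varepsilon|x|\,\|f\|_{H^1}\|g\|_{H^1}$. Let $a_0,b_0,c_0$ be the coefficients frozen at $y_0$.

Let $\psi=\psi^{y_0}$, and let $\psi^*>0$ be the adjoint eigenfunction, normalised so that $\rho=\psi\psi^*$ has integral 1. Thus

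$$\mathfrak a_{y_0}(\psi,g)=-k^{y_0}\!\int\psi g,\qquad\mathfrak a_{y_0}(f,\psi^*)=-k^{y_0}\!\int f\psi^*.$$

Both functions are bounded in $C^{2,\alpha}$ and bounded away from zero, uniformly in $y_0$. The identity $(k^y-k^{y_0})\int\psi^y\psi^*=-(\mathfrak a_y-\mathfrak a_{y_0})(\psi^y,\psi^*)$ shows that $k^y$ is Lipschitz in $y$.

Expanding $\mathfrak a_{y_0}(\psi v,\psi^*v)-\frac12\mathfrak a_{y_0}(\psi v^2,\psi^*)-\frac12\mathfrak a_{y_0}(\psi,\psi^*v^2)$ gives the ground state identity

$$\mathfrak a_{y_0}(\psi v,\psi^*v)+k^{y_0}\!\int\rho v^2=\int\rho\,D_zv\cdot a_0D_zv.\tag{5}$$

**Step 1: a differential inequality.** Define $\bar\varphi$, $v$ and $E$ by

$$\bar\varphi(x)=\int_Z\varphi\psi^*dz,\qquad\varphi=\bar\varphi\,\psi\,(1+v),\qquad E(x)=\int_Z\rho v^2dz.$$

Then $\int\rho v\,dz=0$. By (2), applied at every point, $v$, $Dv$ and $D\bar\varphi/\bar\varphi$ are bounded on $\Omega\times Z$. Put

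$$L_xf=\operatorname{div}_x(AD_xf+Bf),\qquad\mathcal Gf=\operatorname{div}_x(AD_xf)+(2AD\bar\varphi/\bar\varphi+B)\cdot D_xf.$$

Then $L_x(\bar\varphi f)=fL_x\bar\varphi+\bar\varphi\,\mathcal Gf$. The coefficients of both operators are bounded and independent of $z$.

For fixed $x$ and any $g\in H^1(Z)$, the equation gives $\int gL_x\varphi\,dz-\mathfrak a_{y_0+\varepsilon x}(\varphi,g)=k\int\varphi g\,dz$. The choice $g=\psi^*$ yields

$$L_x\bar\varphi+(k^{y_0}-k)\bar\varphi=\mathfrak r(\varphi,\psi^*).\tag{6}$$

The choice $g=\psi^*v$, combined with (5) and (6), yields

$$\int\rho\,v\,\mathcal Gv\,dz=\int\rho\,D_zv\cdot a_0D_zv\,dz+\mathfrak r\big(\varphi/\bar\varphi,\ \psi^*(v-E)\big).$$

Poincaré's inequality and the boundedness of $v$ give $\|v-E\|_{H^1(Z)}\le C\|D_zv\|_{L^2(Z)}$. So the last term is at most $C\varepsilon|x|\,\|D_zv\|_{L^2(Z)}$ in absolute value. Also $\mathcal GE\ge2\int\rho v\,\mathcal Gv\,dz$. By the inequalities of Young and Poincaré, there is $\gamma_0>0$ with

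$$\mathcal GE\ge\gamma_0E-C\varepsilon^2|x|^2\quad\text{in }\Omega .$$

On $\partial\Omega$, the functions $\varphi$ and $\bar\varphi$ satisfy the same no-flux condition. Hence $\nu\cdot AD_xv=0$ and $\nu\cdot ADE=0$ there.

**Step 2: a barrier.** By truncating the signed distance, choose $\sigma$ with $\|\sigma\|_{C^2(\overline\Omega)}\le C$ and $D\sigma=\nu$ on $\partial\Omega$. Take $\sigma=0$ if $\Omega=\mathbb R^n$. Let

$$\Phi=\exp\big(\theta(\sqrt{1+|x|^2}+\kappa\sigma)\big).$$

Fix $\kappa$ so large that $\nu\cdot AD\Phi>0$ on $\partial\Omega$. Then fix $\theta>0$ so small that $\mathcal G\Phi\le\gamma_0\Phi/2$.

Since $|x|^2\le C\Phi$, for large $C_1$ the function $F=E-C_1\varepsilon^2\Phi$ satisfies $\mathcal GF\ge\gamma_0F$ in $\Omega$ and $\nu\cdot ADF<0$ on $\partial\Omega$. It attains its maximum, because $E$ is bounded and $\Phi\to\infty$ at infinity. These two inequalities exclude a positive maximum. Hence $E\le C\varepsilon^2$ for $|x|\le2$, and so

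$$\|\varphi-\bar\varphi\psi\|_{L^2(Q_2)}\le C\varepsilon\,\bar\varphi(0).$$

**Step 3: regularity.** By (6), the function $f=\varphi-\bar\varphi\psi$ solves

$$\operatorname{div}(\mathcal ADf+\mathcal Bf+G)+(c-k)f=-\psi\,\mathfrak r(\varphi,\psi^*)-(c-c_0)\bar\varphi\psi$$

with the natural boundary condition, where $G=\big(0,\ \bar\varphi[(a-a_0)D_z\psi+(b-b_0)\psi]\big)$.

Since $\nabla_ya,\nabla_yb\in C^\alpha$, we have $\|G\|_{C^\alpha(Q_2)}\le C\varepsilon\bar\varphi(0)$. The right-hand side obeys the same bound in $L^\infty(Q_2)$. By (E2),

$$\|\varphi(0,\cdot)/\bar\varphi(0)-\psi\|_{C^{1,\alpha}(\overline Z)}\le C\varepsilon .$$

Integrating in $z$ gives $m_\varepsilon(y_0)/\bar\varphi(0)=1+O(\varepsilon)$, and the first estimate follows. The second follows by interpolation with the $C^{2,\alpha}$ bound in (2). ∎

## 4. Proof of Theorem 2

Put $\eta=2\varepsilon/R\in[\varepsilon,\frac1{10}]$. The equation holds in $Q_{2/\eta}=\mathbb B_{2/\eta}\times Z$. Any derivative of a coefficient that involves $j$ differentiations in $x$ is $O(\eta^j)$.

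Let $w=\log\varphi$ and $J=\mathcal ADw+\mathcal B$. Then

$$\operatorname{div}J+Dw\cdot J+c=k,\qquad\nu\cdot J=0\ \text{ for }z\in\partial Z.\tag{7}$$

By (E1) and Schauder estimates, $|D^jw|\le C$ in $Q_{1/\eta}$ for $1\le j\le4$. Define

$$W=2\mathcal ADw+\mathcal B,\qquad\mathcal Lf=\operatorname{div}(\mathcal ADf)+W\cdot Df,\qquad\gamma=\mathcal A\nu,\qquad\partial_\gamma=\gamma\cdot D .$$

Fix a smooth function $\sigma(z)$ with $D\sigma=\nu$ on $\partial Z$, so that $\partial_\gamma\sigma\ge\lambda$. In this section "the boundary" means $z\in\partial Z$. If $Z$ is a torus, take $\sigma=0$ and ignore all boundary statements.

Fix a unit vector $e$ in the $x$-space, and set

$$q=\partial_ew,\qquad q_e=\partial_e^2w,\qquad N=(|Dq|^2+\eta^2)^{1/2}.$$

We bound $q_e$ from below by a maximum principle in the spirit of Li–Yau [LY] and Hamilton [H]. The dependence of $\mathcal A$ on $x$ produces a third-order error $\eta|D^2q|$. We absorb it with a Bernstein-type function adapted to the boundary condition.

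### Step 1: differentiating the equation

We have $\partial_eJ=\mathcal ADq+F_1$ and $\partial_e^2J=\mathcal ADq_e+F_2$, where

$$F_1=(\partial_e\mathcal A)Dw+\partial_e\mathcal B,\qquad F_2=2(\partial_e\mathcal A)Dq+(\partial_e^2\mathcal A)Dw+\partial_e^2\mathcal B .$$

These fields satisfy

$$\|F_1\|_{C^2}\le C\eta,\qquad|F_2|\le C\eta N,\qquad|DF_2|\le C\eta(|D^2q|+N).$$

Since $\nu$ does not depend on $x$, differentiating (7) once and twice gives

$$\mathcal Lq+\operatorname{div}F_1=-Dw\cdot F_1-\partial_ec,\qquad\nu\cdot(\mathcal ADq+F_1)=0,\tag{8}$$

$$\mathcal Lq_e+\operatorname{div}F_2=-2Dq\cdot(\mathcal ADq+F_1)-Dw\cdot F_2-\partial_e^2c,\qquad\nu\cdot(\mathcal ADq_e+F_2)=0.\tag{9}$$

In particular,

$$-\mathcal Lq_e\ge2\lambda N^2-C\eta(|D^2q|+N),\qquad|\partial_\gamma q_e|\le C\eta N.\tag{10}$$

### Step 2: the Bernstein function

Let $\xi=Dq+\mathcal A^{-1}F_1$ and $h_0=\xi\cdot\mathcal A\xi+\eta^2$. Then $C^{-1}N^2\le h_0\le CN^2$ and $|D\xi-D^2q|\le C\eta$.

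By (8), $\|\mathcal Lq\|_{C^1}\le C\eta$. Commuting $\mathcal L$ with $\partial_i$ gives $|\mathcal L\xi_i|\le C(|D\xi|+N)$. Hence

$$\mathcal Lh_0\ge2\lambda^2|D\xi|^2-CN(|D\xi|+N),\qquad|Dh_0|\le CN(|D\xi|+N).$$

On the boundary, (8) says that $\tau=\mathcal A\xi$ is tangential, or equivalently that $\gamma\cdot\xi=0$. Differentiating the last identity along $\tau$ gives $\tau_i\gamma_j\partial_i\xi_j=O(N^2)$, with summation over repeated indices. Since $\partial_j\xi_i-\partial_i\xi_j=O(\eta)$, we get

$$\partial_\gamma h_0=\xi\cdot(\partial_\gamma\mathcal A)\xi+2\tau_i\gamma_j\partial_j\xi_i=O(N^2).$$

Set $h=e^{-\kappa\sigma}h_0$ with $\kappa$ a large constant. By Young's inequality, there is $C_1$ such that

$$C_1^{-1}N^2\le h\le C_1N^2,\qquad\mathcal Lh\ge C_1^{-1}|D^2q|^2-C_1N^2,\qquad\partial_\gamma h\le-h.\tag{11}$$

### Step 3: a Riccati inequality

Let

$$v=q_e-\theta h+K_1\eta^2\sigma,\qquad\theta=\lambda/(2C_1).$$

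On the boundary, (10) and (11) give $\partial_\gamma v\ge-C\eta N+\theta h+K_1\lambda\eta^2$. Fix $K_1$ so large that this is at least $\theta h/2$. In the interior,

$$-\mathcal Lv\ge\tfrac32\lambda N^2+\theta C_1^{-1}|D^2q|^2-C\eta(|D^2q|+N)-C\eta^2\ge\lambda N^2-C\eta^2 .$$

Since $|q_e|\le N\le C$, we also have $|v|\le CN$. Thus, for some constant $\delta>0$,

$$-\mathcal Lv\ge\delta v^2-C\eta^2\ \text{ in }Q_{1/\eta},\qquad\partial_\gamma v\ge\delta v^2\ \text{ on the boundary}.\tag{12}$$

Let $\Phi(x)=K_2\eta/(1-\eta^2|x|^2)$ with $K_2\ge1$. Then

$$\eta\le\Phi/K_2,\qquad|D\Phi|\le2\Phi^2/K_2,\qquad|D^2\Phi|\le C\Phi^3/K_2^2 .$$

Suppose that $v+\Phi$ takes a negative value. Since $\Phi\to\infty$ as $|x|\to1/\eta$, it has a negative minimum in $\mathbb B_{1/\eta}\times\overline Z$. At that point $\Phi<|v|\le C$. By (12), the quantity $-\mathcal L(v+\Phi)$ at an interior point, or $\partial_\gamma(v+\Phi)$ at a boundary point, is then at least $(\delta-C/K_2)\Phi^2$. For large $K_2$ this is positive, which is impossible at a minimum.

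Hence $v\ge-\Phi$. Since $5\le1/(2\eta)$, there is $K_0$, independent of $e$, such that

$$S_e:=\partial_e^2w+K_0\eta\ \ge\ C^{-1}|Dq|^2+\eta\quad\text{in }Q_5.\tag{13}$$

Define

$$\omega=\inf_{Q_1}(\Delta_xw+nK_0\eta)\ \ge\ \eta .$$

Let $U(x)=\log\int_Ze^wdz$ and $\pi=e^{w-U}$. Then

$$DU=\int\pi D_xw\,dz,\qquad D^2U=\int\pi\big[D_x^2w+(D_xw-DU)^{\otimes2}\big]dz\ge\int\pi D_x^2w\,dz .$$

Also $DU=\nabla u_\varepsilon$ and $D^2U=\varepsilon D^2u_\varepsilon$. With $K=2K_0$, (13) therefore proves the first assertion of the theorem. The same formula gives

$$\omega\le\varepsilon\inf_{\mathbb B_\varepsilon(y_0)}(\Delta u_\varepsilon+nK/R).$$

It remains to prove that $\operatorname{Err}_\varepsilon(y_0)\le C\omega$.

### Step 4: Harnack's inequality for the Hessian

By (9),

$$\operatorname{div}(\mathcal ADS_e+F_2)+W\cdot DS_e=g$$

with the natural boundary condition, where $|g|\le C(|Dq|^2+\eta)$ and $\|F_2\|_{C^1}\le C\eta$. By (13), $|g|+|F_2|\le CS_e$.

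So $S_e$ is a positive solution of a *homogeneous* equation with the bounded coefficients $V=F_2/S_e$ and $V_0=-g/S_e$. By (E1), $\sup_{Q_2}S_e\le C\inf_{Q_2}S_e$. Applying (E2) to the inhomogeneous form now gives

$$\|S_e\|_{C^{1,\alpha}(Q_1)}\le C\inf_{Q_1}S_e .$$

The matrix $D_x^2w+K_0\eta I$ is positive, so $S_e$ is at most its trace. Thus $\inf_{Q_1}S_e\le\omega$. Since $e$ is arbitrary, polarisation gives

$$\|D_x^2w\|_{C^{1,\alpha}(Q_1)}\le C\omega.\tag{14}$$

### Step 5: mixed derivatives

From now on $x=0$. The vector $D_xq=(D_x^2w)e$ is controlled by (14). Hence $\operatorname{div}_x(\mathcal ADq+F_1)^x$ and $W^x\cdot D_xq$ are $O(\omega)$, and (8) becomes

$$\operatorname{div}_z(aD_zq+G)+W^z\cdot D_zq=O(\omega),\qquad G=M^TD_xq+F_1^z,$$

with the natural boundary condition and $\|G\|_{C^\alpha}\le C\omega$. Lemma 5 gives $\|D_zq\|_{C^\alpha(\overline Z)}\le C\omega$.

Let $p=\nabla u_\varepsilon(y_0)=\int\pi D_xw\,dz$ and $\zeta=D_xw(0,\cdot)-p$. Since $\int\pi\zeta\,dz=0$, we obtain

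$$\|\zeta\|_{C^{1,\alpha}(\overline Z)}\le C\omega.\tag{15}$$

### Step 6: comparison with the cell problem

Let $P=(p,D_zw)=Dw-(\zeta,0)$. Let $\bar P$ be as in (3) at $(y_0,p)$, and put $f=\log(\pi/\psi_{y_0,p})$. Then $P-\bar P=(0,D_zf)$.

By (14) and (15), both $\operatorname{div}_xJ^x$ and $Dw\cdot J-P\cdot(\mathcal AP+\mathcal B)$ have $C^\alpha(\overline Z)$ norm at most $C\omega$. Subtracting (3) from (7) therefore gives

$$\operatorname{div}_z(aD_zf+M^T\zeta)+\big(\mathcal A(P+\bar P)+\mathcal B\big)^z\cdot D_zf=k-H(y_0,p)+\tilde g,$$

with the natural boundary condition and $\|\tilde g\|_{C^\alpha}\le C\omega$. Lemma 5 yields

$$|k-H(y_0,p)|+\|D_zf\|_{C^\alpha}\le C\omega .$$

Both $\pi$ and $\psi_{y_0,p}$ have integral 1, so $f$ vanishes somewhere. Hence $\|f\|_\infty\le C\omega$. Schauder estimates and (15) then give $\|f\|_{C^{2,\alpha}}\le C\omega$. Finally $\pi-\psi_{y_0,p}=\psi_{y_0,p}(e^f-1)$ and $\omega\le C$, so $\operatorname{Err}_\varepsilon(y_0)\le C\omega$. ∎

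## 5. Proof of Corollary 3

**(a)** Take $0\le\chi\in C_c^\infty(Y)$ with $\chi=1$ on $Y'$. By Theorem 2 and (2),

$$\int\chi\operatorname{Err}_\varepsilon\le C\varepsilon\int\big(-\nabla\chi\cdot\nabla u_\varepsilon+nK\chi/R\big)\le C_{Y'}\,\varepsilon .$$

Also $\operatorname{Err}_\varepsilon\le C$ by (2). The $L^s$ bound follows.

**(b)** The functions $u_\varepsilon$ are locally Lipschitz and locally semiconvex, uniformly in $\varepsilon$. This gives the subsequence and the semiconvexity of $u$. The nondifferentiability set of a semiconvex function is countably $(n-1)$-rectifiable [CS, Ch. 4].

Let $u$ be differentiable at $y$. If $y_\varepsilon\to y$, uniform semiconvexity shows that every limit point of $\nabla u_\varepsilon(y_\varepsilon)$ is a subgradient of $u$ at $y$, and so equals $\nabla u(y)$. By the divergence theorem,

$$\varepsilon\inf_{\mathbb B_\varepsilon(y)}\Delta u_\varepsilon\le\frac{\varepsilon}{|\mathbb B_\varepsilon|}\int_{\mathbb B_\varepsilon(y)}\Delta u_\varepsilon\le n\sup_{\partial\mathbb B_\varepsilon(y)}|\nabla u_\varepsilon-\nabla u(y)|\longrightarrow0 .$$

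Thus $\operatorname{Err}_\varepsilon(y)\to0$. Continuity of $H$ and $\psi_{y,p}$ in $p$ gives the claim.

**(c)** We use the classical extreme point argument for positive solutions of periodic equations (Agmon; Lin–Pinchover [LP]).

Let $\mathcal K$ be the set of positive no-flux solutions $\Psi$ on $\mathbb R^n\times Z$ of the rescaled equation, with coefficients frozen at $y$, eigenvalue $k$, and $\int\Psi(0,z)\,dz=1$. By Harnack and Schauder estimates, $\mathcal K$ is compact and convex in $C^2_{\rm loc}(\mathbb R^n\times\overline Z)$. For the same reason, the functions $\varphi_\varepsilon(y_\varepsilon+\varepsilon x,z)/m_\varepsilon(y_\varepsilon)$ converge along subsequences to elements of $\mathcal K$.

Let $\Psi$ be an extreme point of $\mathcal K$ and let $x'\in\mathbb R^n$. The translate $\Psi'=\Psi(\cdot+x',\cdot)$ is a solution, and $\Psi'\le C_{x'}\Psi$ by (E1). So $\Psi$ is the sum of $\Psi'/(2C_{x'})$ and another positive solution. By extremality, $\Psi'$ is a multiple of $\Psi$.

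The multiplier is continuous and multiplicative in $x'$, so it equals $e^{p\cdot x'}$ for some $p$. Hence $\Psi=e^{p\cdot x}\psi_{y,p}$ with $H(y,p)=k$. This level set is compact by (4), and the Krein–Milman theorem finishes the proof. ∎

## 6. Proof of Theorem 4

By (4), $H$ is coercive in $p$, and $k_0$ is finite.

Let $\chi_r$ be the rescaling to $\mathbb B_r$ of a fixed even mollifier $\chi\ge0$ with $\int|\nabla\chi|^2/\chi<\infty$. For $f\in C^1$ with $|\nabla f|\le C$ and a point $y$ with $\mathbb B_r(y)\subset Y$, put

$$f_r=f*\chi_r,\qquad p=\nabla f_r(y),\qquad\mathcal V=\int|\nabla f(y')-p|^2\chi_r(y-y')\,dy'.$$

The Cauchy–Schwarz inequality gives

$$|D^2f_r(y)|\le\int|\nabla f(y')-p|\,|\nabla\chi_r(y-y')|\,dy'\le C\sqrt{\mathcal V}/r.\tag{16}$$

Next, apply (4) at $y'$ with $p'=\nabla f(y')$, and average in $y'$. The linear term is $O(r\sqrt{\mathcal V})$, because $\nabla f-p$ has mean zero and $\nabla_pH$ is Lipschitz in $y$. Hence

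$$H(y,p)+\tfrac\lambda2\mathcal V\le\big(H(\cdot,\nabla f)*\chi_r\big)(y)+Cr^j.\tag{17}$$

Here $j=2$ under (C), since $H$ is smooth and $\chi$ is even, and $j=1$ under (D).

**(a)** Take $r=\sqrt\varepsilon$. Theorem 2 gives $H(\cdot,\nabla u_\varepsilon)\le k_\varepsilon+C\varepsilon(\Delta u_\varepsilon+nK)$. Applying (16) and (17) with $f=u_\varepsilon$, we get at every $y$

$$H(y,\nabla f_r(y))\le k_\varepsilon+C\varepsilon+C\sqrt{\varepsilon\mathcal V}-\tfrac\lambda2\mathcal V\le k_\varepsilon+C\varepsilon .$$

Thus $k_0\le k_\varepsilon+C\varepsilon$.

Conversely, choose $f\in C^1$ with $H(\cdot,\nabla f)\le k_0+\varepsilon$. Coercivity gives $|\nabla f|\le C$. At a maximum point $y$ of $u_\varepsilon-f_r$ we have $\nabla u_\varepsilon=p$ and $\Delta u_\varepsilon\le C\sqrt{\mathcal V}/r$. By Theorem 2 and (17),

$$k_\varepsilon\le H(y,p)+C\varepsilon+C\sqrt{\varepsilon\mathcal V}\le k_0+C\varepsilon+C\sqrt{\varepsilon\mathcal V}-\tfrac\lambda2\mathcal V\le k_0+C\varepsilon .$$

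**(b)** Integrating (1) over $Z$ gives

$$\varepsilon\operatorname{div}(\varepsilon A\nabla m_\varepsilon+Bm_\varepsilon)+c_\varepsilon m_\varepsilon=k_\varepsilon m_\varepsilon,\qquad c_\varepsilon(y)=\int_Zc\,\pi_\varepsilon(y)\,dz,\tag{18}$$

with no flux on $\partial Y$. Integrating the cell problem gives $k^y=\int c\,\psi^y\,dz$. So $c_\varepsilon=k^y+O(\varepsilon)$ by Theorem 1.

For the upper bound we use Agmon's weighted identity. Given $f\in C^1(\overline Y)$, put $g=m_\varepsilon e^{-f/\varepsilon}$ and test (18) with $ge^{-f/\varepsilon}$. Since $B\cdot\nu=0$,

$$k_\varepsilon\int g^2=-\varepsilon^2\int\nabla g\cdot A\nabla g+\int\Big(\nabla f\cdot A\nabla f+B\cdot\nabla f+c_\varepsilon+\frac\varepsilon2\operatorname{div}B\Big)g^2 .$$

Thus $k_\varepsilon\le\max H(\cdot,\nabla f)+C\varepsilon$, with $C$ independent of $f$. Hence $k_\varepsilon\le k_0+C\varepsilon$.

For the lower bound, (18) gives $H(\cdot,\nabla u_\varepsilon)=k_\varepsilon-\varepsilon\operatorname{div}(A\nabla u_\varepsilon)+O(\varepsilon)$. Take $f=u_\varepsilon$ and $r=\varepsilon^{2/3}$. In the convolution with $\chi_r$, write $A\nabla f=Ap+A(\nabla f-p)$ and integrate the second part by parts. By (16) and (17), whenever $\mathbb B_r(y)\subset Y$,

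$$H(y,\nabla f_r(y))\le k_\varepsilon+Cr+C\varepsilon\sqrt{\mathcal V}/r-\tfrac\lambda2\mathcal V\le k_\varepsilon+C\varepsilon^{2/3}.$$

This concludes the proof on a torus. Otherwise, let $\tilde\nu$ be a $C^1$ vector field equal to $-\nabla\operatorname{dist}(\cdot,\partial Y)$ near $\partial Y$. The map $T(y)=y-2r\tilde\nu(y)$ sends $\overline Y$ into $\{\operatorname{dist}(\cdot,\partial Y)>r\}$, and $\|T-\mathrm{id}\|_{C^1}\le Cr$. Using $f_r\circ T$ in the definition of $k_0$ gives $k_0\le k_\varepsilon+C\varepsilon^{2/3}$.

**(c)** In case (b), test (18) with the Lipschitz function $k^y-k_\varepsilon$:

$$\int(k^y-k_\varepsilon)(c_\varepsilon-k_\varepsilon)m_\varepsilon=\varepsilon\int(A\nabla u_\varepsilon+B)\cdot\nabla k^y\,m_\varepsilon=O(\varepsilon).$$

Theorem 1 and part (b) now give the estimate.

In case (a), the identity $\int\Delta m_\varepsilon=0$ reads

$$\int\big[\varepsilon(\Delta u_\varepsilon+nK)+|\nabla u_\varepsilon|^2\big]m_\varepsilon=nK\varepsilon .$$

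By Theorem 2, $\int(\operatorname{Err}_\varepsilon+|\nabla u_\varepsilon|^2)m_\varepsilon\le C\varepsilon$. Moreover $\operatorname{Err}_\varepsilon\le C$ and

$$|k^y-k_\varepsilon|+\|\pi_\varepsilon(y)-\psi^y\|_\infty\le\operatorname{Err}_\varepsilon(y)+C|\nabla u_\varepsilon(y)| .$$

Together with part (a), this gives the estimate.

The last assertion follows because $C^{-1}m_\varepsilon\le\varphi_\varepsilon(\cdot,z_0)\le Cm_\varepsilon$ by (2). ∎

## 7. Sharpness

In all the examples, $Y=Z=\mathbb T^1$, $A=a=1$ and $M=b=0$.

**Example 1: the rate in Theorem 1.** Let $B=1$ and $c=\cos2\pi(z-y)$. These coefficients satisfy the hypotheses of [B]. We have $\pi_\varepsilon(y)=\Psi_\varepsilon(\cdot-y)$ and $\psi^y=\Psi_0(\cdot-y)$, where $\Psi_\varepsilon(t)>0$ is periodic, has integral 1, and solves

$$(1+\varepsilon^2)\Psi_\varepsilon''-\varepsilon\Psi_\varepsilon'+\cos(2\pi t)\Psi_\varepsilon=k_\varepsilon\Psi_\varepsilon .$$

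This eigenpair is smooth in $\varepsilon$ near $0$. If $\partial_\varepsilon\Psi_\varepsilon$ vanished identically at $\varepsilon=0$, then $\Psi_0'$ would be a multiple of $\Psi_0$. Then $\Psi_0$ would be constant, which is impossible. Hence $\|\pi_\varepsilon(y)-\psi^y\|_{L^1}\ge C^{-1}\varepsilon$ for every $y$.

**Example 2: the effect of coupling.** Let $B=\cos2\pi z$ and $c=-\sin^2\pi y$. Then $\psi^y=1$, $\psi_{y,p}=\psi_p$ and $H=p^2+\ell(p)-\sin^2\pi y$, where

$$\psi_p''+pB\psi_p=\ell(p)\psi_p .$$

The function $\ell$ is even and $\ell(0)=0$. For $p\ne0$ we have $\ell(p)>0$, because the constant function has Rayleigh quotient $0$ and is not an eigenfunction. Taking $f=0$ gives $k_0\le0$, and $H(0,\cdot)\ge0$ gives $k_0=0$.

For $y\ne0$, the equation $H(y,p)=0$ has two roots $\pm P\neq0$. By Corollary 3(c), every limit point of $\pi_\varepsilon(y)$ has the form $t\psi_P+(1-t)\psi_{-P}$. If such a function were equal to 1, combining the two cell equations would give

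$$PB\,\big(t\psi_P-(1-t)\psi_{-P}\big)=\ell(P)>0 .$$

This fails at the zeros of $B$. So **the conclusion $\pi_\varepsilon(y)\to\psi^y$ of [B] fails at every $y\ne0$**.

Next, the symmetry $(y,z)\mapsto(1-y,z+\frac12)$ gives $u_\varepsilon'(\frac12)=0$. Therefore $\|\pi_\varepsilon(y)-\psi_{y,u_\varepsilon'(y)}\|_\infty\ge C^{-1}$ at $y=\frac12$. By (2), this quantity is $C/\varepsilon$-Lipschitz in $y$, so its $L^s$ norm is at least $C^{-1}\varepsilon^{1/s}$. Thus Corollary 3(a) is optimal for every $s$, and the error does not tend to zero uniformly.

**Example 3: the eigenvalue rates.** Let $B=0$ and $c=-|\sin\pi y|^j$ with $j\in\{1,2\}$. Then $k_0=0$ and

$$-k_\varepsilon=\min_{\|f\|_{L^2}=1}\int\big(\varepsilon^2f'^2+|\sin\pi y|^jf^2\big)\,dy .$$

The classical rescaling $y=\varepsilon^{2/(j+2)}t$ shows that this minimum is of exact order $\varepsilon^{2j/(j+2)}$. This is $\varepsilon$ for the smooth potential and $\varepsilon^{2/3}$ for the Lipschitz one.

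**Example 4: concentration.** For $g\in C^3(\mathbb T^1)$, let $B=1-g'(y)$ and $c=-g'(y)$. Then $k_\varepsilon=k_0=0$, $k^y=-g'(y)$, and $\varphi_\varepsilon$ is proportional to $e^{g/\varepsilon}$.

For $g=\cos2\pi y$, Laplace's method shows that $\int|k^y-k_0|^2m_\varepsilon$ is of exact order $\varepsilon$. So Theorem 4(c) is sharp.

Now take $g\le0$ vanishing only at two points $y_\pm$, with

$$g(y_\pm+t)=-t^4\big(2\pm\sin\log\log(1/|t|)\big)\quad\text{for small }t\neq0 .$$

By dominated convergence, the integral of $e^{g/\varepsilon}$ near $y_\pm$ is asymptotic to

$$\varepsilon^{1/4}\big(2\pm\sin\log\log\varepsilon^{-1/4}\big)^{-1/4}\int_{\mathbb R}e^{-t^4}dt .$$

The ratio of the two masses has no limit, although $k_\varepsilon$ is constant. So the conjecture of [B] is false without passing to a further subsequence, and true with it.
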